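\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\title{An elementary proof of the $n^{3/2+o(1)}$ size-Ramsey bound\\ for graphs with maximum degree three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The size-Ramsey number $\hat r(H)$ is the least number of edges in a graph all of whose red/blue edge-colourings contain a monochromatic $H$. Dragani\'c and Petrova proved that $\hat r(H)\le n^{3/2+o(1)}$ whenever $H$ has $n$ vertices and maximum degree three. We give a short proof of their theorem. The earlier proofs use random host graphs together with sparse regularity or hypergraph containers. Our host graph is explicit: its vertices are the words of length $2m+1$ over a large alphabet, and two words are adjacent if they agree in exactly $m$ positions. The only results we assume are Ramsey's theorem and the Lov\'asz local lemma.
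\end{abstract}

\section{Introduction}\label{sec:intro}

By Ramsey's theorem~\cite{Ramsey}, for every graph $H$ there is a \emph{host graph} $G$ such that each red/blue colouring of the edges of $G$ contains a monochromatic copy of $H$. Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS} asked how few edges such a host can have. The minimum is the \emph{size-Ramsey number} $\hat r(H)$.

This number is linear in the order of $H$ for paths~\cite{Beck}, bounded degree trees~\cite{FP} and cycles~\cite{HKL}. R\"odl and Szemer\'edi~\cite{RS} showed that it can be superlinear already for graphs of maximum degree three, and Tikhomirov~\cite{Tik} found such graphs on $n$ vertices with $\hat r(H)\ge cn\exp(c\sqrt{\log n})$.

In the other direction, bounded degree graphs have linear Ramsey numbers~\cite{CRST}, so a complete host gives $\hat r(H)=O(n^2)$. For maximum degree three, Kohayakawa, R\"odl, Schacht and Szemer\'edi~\cite{KRSS} lowered this to $n^{5/3+o(1)}$, and Conlon, Nenadov and Truji\'c~\cite{CNT} to $O(n^{8/5})$. The best known exponent is due to Dragani\'c and Petrova.

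\begin{theorem}[\cite{DP}]\label{thm:main}
If $H$ is a graph on $n$ vertices with maximum degree at most $3$, then $\hat r(H)\le n^{3/2+o(1)}$.
\end{theorem}

The host graph in~\cite{DP} superimposes a random union of cliques and many blown-up powers of sparse random graphs. Its analysis needs sparse regularity, regularity inheritance, the K{\L}R theorem and Ramsey results for graphs of bounded treewidth. Allen and B\"ottcher~\cite{AB}, also using sparse regularity, showed that a binomial random graph suffices when $H$ is $K_4$-free. Very recently, Campos, Dahia, Marciano and Mota~\cite{CDMM} introduced a simpler approach, which applies to every maximum degree and every number of colours, and gives the sharper bound $O(n^{3/2}\log^3 n)$ in Theorem~\ref{thm:main}. It combines a new hypergraph container lemma of Campos and Cheng~\cite{CC}, Szemer\'edi's regularity lemma and the random graph model from~\cite{DP}.

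The purpose of this paper is to prove Theorem~\ref{thm:main} without random host graphs, containers or any form of regularity. We obtain it by taking $m$ arbitrarily large in the following statement.

\begin{theorem}\label{thm:explicit}
Fix an integer $m\ge1$, let $n$ be sufficiently large, and set $q=\lceil n^{1/(2m)}\rceil$. Let $\Gamma$ be the graph on $\{1,\dots,q\}^{2m+1}$ in which two words are adjacent if they agree in exactly $m$ positions. Then $\Gamma$ has $O_m(n^{3/2+1/m})$ edges, and in every red/blue colouring of its edges, one colour class contains all $n$-vertex graphs of maximum degree at most $3$.
\end{theorem}

One colour serves all graphs $H$ at once, so we also recover the \emph{partition universality} proved in~\cite{DP}.

Section~\ref{sec:outline} sketches the argument and names the sources of its ingredients, and Section~\ref{sec:prelim} collects the tools. We decompose $H$ in Section~\ref{sec:decomp} and study colourings of $\Gamma$ in Section~\ref{sec:host}. The embedding is carried out in Section~\ref{sec:proof}, and Section~\ref{sec:remarks} discusses more colours.

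\section{Proof outline}\label{sec:outline}

The exponent $3/2$ comes from the rook's graph, in which two points of a $\sqrt n\times\sqrt n$ grid are adjacent if they share a row or a column. This graph has about $n^{3/2}$ edges, and $H$ is well suited to it. Indeed, we can group the vertices of $H$ into rows, and also into columns, all of bounded size, so that the ends of each edge share a row or a column but not both (Lemma~\ref{lem:decomp}).

The rook's graph is a poor host, since its rows can be coloured red and its columns blue. The graph $\Gamma$ avoids this by containing many grids. Any two disjoint $m$-sets of positions $S$ and $T$ define one: the letters in $S$ name a row, the letters in $T$ name a column, and one position is left over. The disjointness graph of the $m$-subsets of a $(2m+1)$-set contains an odd cycle, so it cannot be properly $2$-coloured. Together with Ramsey's theorem, this gives disjoint sets $S,T$ and a positive proportion of all constant-sized boxes in which the relevant row and column edges have the same colour, say red (Lemma~\ref{lem:boxes}).

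What remains is a dense problem. We assign one of these boxes to every edge of $H$, and write down all the boxes simultaneously, one letter at a time. Edges meeting the same row or column must agree on the letters which name it. Only boundedly many edges are involved in each such agreement, so dependent random choice (Lemma~\ref{lem:drc}) provides many letters that suit them all. Choosing among them greedily makes the resulting map injective.

Several ingredients come from earlier work. Mapping $H$ into a graph on tuples, with the coordinates governed by a decomposition of $E(H)$, is the idea behind the universal graphs of Alon and Capalbo~\cite{AC}. Locally dense hosts were used for size-Ramsey problems in~\cite{CNTgrid,DP}. Lemma~\ref{lem:drc} is the iterated dependent random choice of Kostochka and R\"odl~\cite{KR}; see also~\cite{CFS}. Removing induced cycles from $H$ and restoring them last follows~\cite{CNT,DP}. The sources of the other decomposition ideas are given in Section~\ref{sec:decomp}.

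\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation.} A graph is \emph{subcubic} if its maximum degree is at most $3$. We write $[q]=\{1,\dots,q\}$, and $\binom Ak$ for the family of $k$-subsets of $A$. Elements of $[q]$ are \emph{letters} and elements of $[q]^k$ are \emph{words}; the set $[q]^0$ consists of the empty word. Appending a letter $a$ to a word $w$ gives the word $wa$. The \emph{density} of $\cK\subseteq[q]^k$ is $|\cK|/q^k$.

\subsection{Classic results}

We need the local lemma in its symmetric form.

\begin{lemma}[Lov\'asz local lemma; see {\cite[Chapter 5]{AS}}]\label{lem:lll}
Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but at most $D$ of the others. If $ep(D+1)\le1$, then with positive probability none of them occurs.
\end{lemma}

Ramsey's theorem~\cite{Ramsey} says that if $L$ is large in terms of $k$ and $u$, then every $2$-colouring of $\binom{[L]}k$ is constant on $\binom Uk$ for some $u$-set $U\subseteq[L]$. We use its standard product version (see~\cite{GRS}).

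\begin{lemma}\label{lem:product}
For all positive integers $k_1,\dots,k_d\le t$ there is an $L$ with the following property. If $|A_1|=\dots=|A_d|=L$, then every $2$-colouring of $\prod_j\binom{A_j}{k_j}$ is constant on $\prod_j\binom{B_j}{k_j}$ for some $t$-sets $B_j\subseteq A_j$.
\end{lemma}

\begin{proof}
Identify each $A_j$ with $[L]$. Cut each $(k_1+\dots+k_d)$-subset of $[L]$ into consecutive pieces of sizes $k_1,\dots,k_d$, and give it the colour of this tuple of pieces. Apply Ramsey's theorem with $u=dt$, and cut $U$ into consecutive pieces $B_1,\dots,B_d$ of size $t$.
\end{proof}

\subsection{Dependent random choice}

The next lemma allows us to spell many words of a dense family at once, while forcing small groups of them to take the same next letter.

\begin{lemma}\label{lem:drc}
Fix integers $k,D\ge1$ and reals $\eps,\delta>0$, and let $q$ be sufficiently large. For every $\cK\subseteq[q]^k$ of density at least $\delta$, there are non-empty families $\cK_\ell\subseteq[q]^\ell$ for $0\le\ell\le k$, with $\cK_k=\cK$, such that the following holds for each $\ell\in[k]$. For any $w_1,\dots,w_D\in\cK_{\ell-1}$, not necessarily distinct, at least $q^{1-\eps}$ letters $a$ satisfy $w_1a,\dots,w_Da\in\cK_\ell$.
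\end{lemma}

\begin{proof}
Let $h=\lceil kD/\eps\rceil$, $\delta_k=\delta$ and $\delta_{\ell-1}=\delta_\ell^h/2$. Given $\cK_\ell$ of density at least $\delta_\ell$, we construct $\cK_{\ell-1}$ of density at least $\delta_{\ell-1}$. For $w\in[q]^{\ell-1}$, let $N(w)=\{a:wa\in\cK_\ell\}$. Choose letters $a_1,\dots,a_h$ independently and uniformly at random, and let
\[
\cW=\{w\in[q]^{\ell-1}: a_1,\dots,a_h\in N(w)\}.
\]
The expected density of $\cW$ is the average of $(|N(w)|/q)^h$ over all $w$, which is at least $\delta_\ell^h$ by convexity. Call $(w_1,\dots,w_D)$ \emph{bad} if $|N(w_1)\cap\dots\cap N(w_D)|<q^{1-\eps}$. A given bad tuple lies in $\cW^D$ with probability less than $q^{-\eps h}$. So the probability that some bad tuple does is at most $q^{(k-1)D-\eps h}\le1/q$. Since densities are at most $1$, some outcome $\cW$ contains no bad tuple and has density at least $\delta_\ell^h-1/q\ge\delta_{\ell-1}$. Take this outcome as $\cK_{\ell-1}$.
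\end{proof}

\section{Graph decomposition}\label{sec:decomp}

In this section we arrange the vertices of a subcubic graph in short rows and columns.

\begin{defin}
A \emph{row} of $\N^2$ is the set of points with a given first coordinate, a \emph{column} is the set of points with a given second coordinate, and a \emph{line} is a row or a column. We write $p\sim p'$ if the points $p,p'$ agree in exactly one coordinate. A \emph{placement} of a graph $H$ is a map $\pi\colon V(H)\to\N^2$, not necessarily injective, with $\pi(u)\sim\pi(v)$ for every edge $uv$. Its \emph{load} is the largest number of vertices mapped to one line.
\end{defin}

Placements correspond to the NAC-colourings of Grasegger, Legersk\'y and Schicho~\cite{GLS}; our concern is to keep the load bounded. We start with graphs of large girth. In this case the result follows from known theorems on edge-colourings with small monochromatic components~\cite{Tho,ADOV}. We include a short proof, which uses the local lemma as in~\cite{Alon}.

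\begin{lemma}\label{lem:girth}
A subcubic graph $J$ with no cycle of length at most $300$ has a placement of load at most $300$.
\end{lemma}

\begin{proof}
Let $B$ be an edge-maximal spanning subgraph of $J$ with maximum degree at most $2$, and let $A$ be the spanning subgraph formed by the remaining edges. Every edge of $A$ has an end of degree $2$ in $B$, and hence of degree $1$ in $A$. So the components of $A$ are stars on at most $4$ vertices, and each of them meets at most $8$ edges of $B$. Say that two edges of $B$ \emph{conflict} if they meet a common star. Each edge conflicts with at most $14$ others.

Take a maximal family of edge-disjoint paths with $100$ edges in $B$, and call them \emph{segments}. Every path with $300$ edges in $B$ contains a whole segment, because its middle third shares an edge with a segment and $B$ has maximum degree at most $2$. From each segment choose one edge, independently and uniformly. Two conflicting edges from different segments are both chosen with probability $10^{-4}$. At most $2\cdot100\cdot14=2800$ such events involve one of these two segments. As $2800e<10^4$, Lemma~\ref{lem:lll} gives a choice without conflicts.

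Move the chosen edges from $B$ to $A$. Now each component of $A$ consists of at most two stars, so it has at most $8$ vertices. The components of $B$ are paths and cycles containing no path with $300$ edges, so they have at most $300$ vertices. Number the components of $A$ and those of $B$, and map each vertex to the pair of numbers of its two components. The ends of an edge agree in at least one coordinate. They cannot agree in both, as the edge would then close a cycle of length at most $300$.
\end{proof}

The next lemma says that a cycle can always be added to a placement, provided that each of its vertices has only one neighbour already placed.

\begin{lemma}\label{lem:cycle}
Let $k\ge3$ and let $p_1,\dots,p_k\in\N^2$, not necessarily distinct. Suppose that infinitely many numbers, none of them a coordinate of any $p_i$, are declared \emph{new}. Then there are points $w_1,\dots,w_k$ with $w_i\sim p_i$ and $w_i\sim w_{i+1}$ for all $i$ modulo $k$, such that every line through a point $w_i$ either contains some $p_j$ or is indexed by a new number.
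\end{lemma}

\begin{proof}
Write $p_i=(x_i,y_i)$, and view the indices as the vertices of a cycle. Call the edge $\{i,i+1\}$ a \emph{$y$-tie} if $y_i=y_{i+1}$, and define \emph{$x$-ties} likewise.

Suppose first that the number of $y$-ties is not exactly one. Delete them from the cycle, give each resulting component its own new number, and let $w_i=(a_i,y_i)$, where $a_i$ is the number of the component containing $i$. Clearly $w_i\sim p_i$. The ends of a $y$-tie lie in different components, so their points agree only in the second coordinate. The points at the ends of any other edge agree only in the first.

By symmetry, we may now assume that there is exactly one $y$-tie and exactly one $x$-tie. Rotate the indices so that the $y$-tie is $\{k,1\}$. At most one of $\{1,2\}$ and $\{k-1,k\}$ is an $x$-tie, so after reversing the order if necessary we have $x_{k-1}\ne x_k$. Take distinct new numbers $a,b$ and set
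\[
w_i=(a,y_i)\ \text{ for } i\le k-2,\qquad
w_{k-1}=(x_{k-1},y_{k-2}),\qquad
w_k=\begin{cases}(x_{k-1},y_k)&\text{if }y_{k-2}\ne y_k,\\ (b,y_k)&\text{if }y_{k-2}=y_k.\end{cases}
\]
All the required relations follow from $x_{k-1}\neq x_k$, $y_k=y_1$, and $y_i\ne y_{i+1}$ for $1\le i<k$.
\end{proof}

Together these two lemmas give the decomposition.

\begin{lemma}\label{lem:decomp}
There is an absolute constant $s$ such that every subcubic graph $H$ has a placement of load at most $s$.
\end{lemma}

\begin{proof}
Let $g=300$, and remove from $H$ the vertices of a maximal family of vertex-disjoint induced cycles of length at most $g$. A shortest cycle is always induced, so the remaining graph has no cycle of length at most $g$. Place it using Lemma~\ref{lem:girth}.

Each vertex of a removed cycle has at most one neighbour off that cycle. In particular, each removed cycle is joined by an edge to at most $g$ others. We can therefore split these cycles greedily into $g+1$ classes, with no edges between different cycles of one class. We put back one class per round. To put back a cycle $v_1\dots v_k$, let $p_i$ be the position of the already placed neighbour of $v_i$. If there is none, let $p_i$ be a point whose coordinates have never been used. Then place each $v_i$ at the point $w_i$ from Lemma~\ref{lem:cycle}, where the new numbers are those not used so far.

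Suppose that the load before a round is at most $s'$, where $s'\ge g$. A line that was empty receives vertices from at most one cycle in this round. Any other line receives vertices only from cycles adjacent to one of the vertices it held before the round, and there are at most $3s'$ such cycles. The load after the round is thus at most $(3g+1)s'$, and we may take $s=g(3g+1)^{g+1}$.
\end{proof}

\section{The host graph}\label{sec:host}

From now on $d=2m+1$, and $\Gamma$ is the graph on $[q]^d$ from Theorem~\ref{thm:explicit}. Each word has at most $\binom dm q^{m+1}$ neighbours, so
\begin{equation}\label{eq:edges}
e(\Gamma)\le 2^dq^{3m+2}=O_m\big(n^{3/2+1/m}\big).
\end{equation}

\begin{defin}
For an $m$-set $S\subseteq[d]$, an \emph{$S$-edge} is a pair of words $\{\alpha,\beta\}$ of length $d$ with $\alpha_j=\beta_j$ for all $j\in S$ and $\alpha_j<\beta_j$ for all $j\notin S$. A \emph{$t$-box} is a set $A_1\times\dots\times A_d$, where each $A_j$ is a $t$-subset of $[q]$.
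\end{defin}

Every $S$-edge in $[q]^d$ is an edge of $\Gamma$. The following lemma is the only place where we examine the colouring.

\begin{lemma}\label{lem:boxes}
For all $m\ge1$ and $t\ge2$ there is $\delta>0$ such that the following holds for large $q$. In every red/blue colouring of $\Gamma$ there are disjoint $m$-sets $S,T\subseteq[d]$, a colour, and a family $\cK$ of at least $\delta q^{dt}$ $t$-boxes, such that every $S$-edge and every $T$-edge inside a box of $\cK$ has that colour.
\end{lemma}

\begin{proof}
For $0\le i\le d$, let $S_i=\{im+1,\dots,im+m\}$, taken modulo $d$. Then $S_d=S_0$, and $S_i\cap S_{i+1}=\varnothing$ because $2m<d$. Call a $t$-box \emph{good} if, for some $i<d$, all its $S_i$-edges and $S_{i+1}$-edges have one and the same colour.

The $S_i$-edges in a box $A_1\times\dots\times A_d$ correspond bijectively to the elements of $\prod_j\binom{A_j}{k_j}$, where $k_j=1$ for $j\in S_i$ and $k_j=2$ otherwise. So $d$ successive applications of Lemma~\ref{lem:product} give an $L=L(m,t)$ such that every $L$-box contains a $t$-box in which, for each $i$, all $S_i$-edges have the same colour $c_i$. Since $c_d=c_0$ and $d$ is odd, these colours cannot alternate. Hence every $L$-box contains a good $t$-box.

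A uniformly random $t$-box inside a uniformly random $L$-box is uniform among all $t$-boxes. Therefore at least $\binom Lt^{-d}\binom qt^d$ of the $t$-boxes are good. At least a $1/(2d)$ fraction of these are good with the same index $i$ and the same colour. As $\binom qt\ge(q/t)^t$, they form the required family.
\end{proof}

\section{The proof}\label{sec:proof}

We now prove Theorem~\ref{thm:explicit}; the edge count was done in~\eqref{eq:edges}. Let $s$ be the constant from Lemma~\ref{lem:decomp}, and set
\[
t=6s+2,\qquad \eps=\frac1{2d},\qquad M=n^{1/d}.
\]
We have $q\ge n^{1/(d-1)}$ and $\frac{1-\eps}{d-1}>\frac1d$, so for large $n$,
\begin{equation}\label{eq:room}
q^{1-\eps}>2sM\qquad\text{and}\qquad M\ge2s.
\end{equation}

Fix a red/blue colouring of $\Gamma$, and take $S$, $T$ and $\cK$ from Lemma~\ref{lem:boxes}. By permuting the positions and possibly swapping the colours, we may assume that $S=\{1,\dots,m\}$, that $T=\{m+1,\dots,2m\}$, and that the colour is red. Let $H$ be any subcubic graph on $n$ vertices. We shall find a red copy of $H$.

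\subsection{Labelling the vertices}

Take a placement of $H$ with load at most $s$. It partitions $V(H)$ into rows, and also into columns. Each row is joined by edges to at most $3s$ other rows. So we can greedily label the rows with numbers from $[3s+1]$ so that distinct rows joined by an edge get different labels. Do the same for the columns. Let $\rho(v)$ and $\kappa(v)$ be the labels of the row and the column of $v$, and define
\[
\lambda(v)=\big(\underbrace{\rho(v),\dots,\rho(v)}_{m},\ \underbrace{\kappa(v),\dots,\kappa(v)}_{m},\ \rho(v)+\kappa(v)\big)\in[t]^d .
\]
Let $\cP_j$ be the partition of $V(H)$ into rows if $j\in S$, into columns if $j\in T$, and into single vertices if $j=d$. Then the following hold.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} For every edge $uv$ of $H$, the pair $\{\lambda(u),\lambda(v)\}$ is an $S$-edge or a $T$-edge.
\item\label{P2} For every $j\in[d]$, the coordinate $\lambda_j$ is constant on each part of $\cP_j$, and no edge of $H$ joins two distinct parts on which it takes the same value.
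\end{enumerate}
Indeed, if adjacent vertices $u,v$ share a row, then they lie in different columns, so $\rho(u)=\rho(v)$ and, say, $\kappa(u)<\kappa(v)$. This gives an $S$-edge, and sharing a column similarly gives a $T$-edge. Property~\ref{P2} holds for $j<d$ by the choice of the labels, and for $j=d$ by~\ref{P1}.

\subsection{Embedding the graph}

Encode each box $A_1\times\dots\times A_d$ as a word $z\in[q]^{dt}$. Its positions are the pairs $(j,i)\in[d]\times[t]$ in lexicographic order, and $z(j,i)$ is the $i$-th smallest element of $A_j$. In this way $\cK$ becomes a family of words of density at least $\delta$. For $z\in\cK$, the map $\alpha\mapsto\big(z(1,\alpha_1),\dots,z(d,\alpha_d)\big)$ preserves the order in each coordinate, so it sends all $S$-edges and $T$-edges of $[t]^d$ to red edges of $\Gamma$. By~\ref{P1}, it therefore suffices to find an injection $\varphi\colon V(H)\to[q]^d$ and a word $z^e\in\cK$ for each edge $e$ of $H$, such that
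\begin{equation}\label{eq:goal}
\varphi_j(v)=z^e\big(j,\lambda_j(v)\big)\qquad\text{whenever } v\in e \text{ and } j\in[d].
\end{equation}

Let $\cK_0,\dots,\cK_{dt}$ be the families given by Lemma~\ref{lem:drc} with $k=dt$ and $D=3s$. All the words $z^e$ start empty. We go through the positions $(j,i)$ in order. At step $(j,i)$ we append one letter to every $z^e$, and we define $\varphi_j(v)$ for all $v$ with $\lambda_j(v)=i$. Say that $v$ \emph{uses} the word $(\varphi_1(v),\dots,\varphi_j(v))$ once these letters are defined. We maintain two conditions.
\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} After $\ell$ steps, every $z^e$ belongs to $\cK_\ell$.
\item\label{I2} For $0\le j\le d$, every word of length $j$ is used by at most $M^{d-j}$ vertices.
\end{enumerate}
Both hold at the start, since $\cK_0$ contains the empty word and $M^d=n$.

Suppose that step $(j,i)$ is the $\ell$-th step. The maps $\varphi_1,\dots,\varphi_{j-1}$ are then fully defined. We treat the parts $P\in\cP_j$ on which $\lambda_j=i$ one at a time. At most $3s$ edges meet $P$, and by~\ref{P2} none of their words has yet been extended in this step. So by~\ref{I1} and Lemma~\ref{lem:drc}, at least $q^{1-\eps}$ letters $a$ satisfy $z^ea\in\cK_\ell$ for every edge $e$ meeting $P$. Call these letters \emph{candidates}.

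Call a word of length $j$ \emph{crowded} if it is currently used by at least $M^{d-j}/2$ vertices. By~\ref{I2}, a word of length $j-1$ has at most $2M$ crowded one-letter extensions. Since $|P|\le s$, it follows from~\eqref{eq:room} that for some candidate $a$, none of the words $(\varphi_1(v),\dots,\varphi_{j-1}(v),a)$ with $v\in P$ is crowded. Set $\varphi_j(v)=a$ for all $v\in P$, and append $a$ to $z^e$ for every edge $e$ meeting $P$.

This preserves~\ref{I2}. If $j<d$, a word that was not crowded gains at most $s\le M^{d-j}/2$ users. If $j=d$, a word that was not crowded had no users, and it gains only one because $|P|=1$. Once all these parts are treated, we extend each remaining word $z^e$ to an arbitrary member of $\cK_\ell$, which Lemma~\ref{lem:drc} allows. This gives~\ref{I1} and completes the step.

After the last step, every $z^e$ lies in $\cK_{dt}=\cK$, and~\eqref{eq:goal} holds by construction. Condition~\ref{I2} with $j=d$ says that $\varphi$ is injective. Hence $\varphi$ is a red embedding of $H$. The colour was fixed before $H$ was chosen, so this proves Theorem~\ref{thm:explicit}, and with it Theorem~\ref{thm:main}.\qed

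\section{Concluding remarks}\label{sec:remarks}

The assumption of two colours matters only for the odd cycle in Lemma~\ref{lem:boxes}. For $r$ colours, take $d=2m+r-1$ and $q=\lceil n^{1/(d-1)}\rceil$, and again join words that agree in exactly $m$ positions. By a theorem of Lov\'asz~\cite{Lov}, every $r$-colouring of $\binom{[2m+r-1]}{m}$ gives two disjoint sets the same colour. This replaces the odd cycle, once the $r$-colour version of Lemma~\ref{lem:product} has been applied to all $m$-sets of positions. In Section~\ref{sec:proof}, each of the $r-1$ positions outside $S\cup T$ is treated as the last position was, with the partition into single vertices and the label $\rho+\kappa$. The host has at most $2^dq^{2d-m}$ edges, and $(2d-m)/(d-1)\to3/2$ as $m\to\infty$. So the proof gives the bound $n^{3/2+o(1)}$ for any fixed number of colours, a result first obtained in~\cite{CDMM}. It does not recover the polylogarithmic error term of that paper.

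A graph containing all $n$-vertex subcubic graphs needs $\Omega(n^{4/3})$ edges~\cite{ACKRRS}, and the product graphs of Alon and Capalbo~\cite{AC} attain this up to a polylogarithmic factor. In our argument the exponent $3/2$ arises because the disjoint sets $S$ and $T$ each occupy just under half of the positions. It would be interesting to know whether a host on words, in which neighbours share more than half of their letters, can give a smaller exponent.

\end{document}
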